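# Synchronization and pinned vortices for Kuramoto oscillators on random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider identical Kuramoto oscillators on a random geometric graph sampled from a closed manifold of dimension $d\ge2$. De Vita, Groisman and Huang proved that smooth initial profiles synchronize on the round two-sphere, and conjectured the same on every simply connected manifold. We prove this conjecture, for continuous profiles and down to the connectivity scale. The exact condition is that the first Betti number vanishes. We then show that no topological condition of this kind guarantees *global* synchronization. Every strictly stable, null-homologous minimal submanifold of codimension two carries a stable vortex state. As a result, on every oriented manifold, global synchronization fails for an open dense set of sampling densities. For uniform sampling, it fails for generic metrics on every oriented three-manifold with infinite fundamental group.

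**Contents.** 1. Introduction and main results. 2. Main tools. 3. A model problem: monotone coupling. 4. Energy barriers around a vortex. 5. Proofs of Theorems 1–4. Appendices A–C.

## 1 Introduction and main results

This paper concerns the long-time behavior of the Kuramoto system

$$\dot\theta_i=\frac1{nr^d}\sum_{j=1}^n w_{ij}\sin(\theta_j-\theta_i),\qquad 1\le i\le n,\tag{1}$$

when the oscillators sit at random points of a smooth, closed, connected Riemannian manifold $(M,g)$ of dimension $d\ge2$. The weights $w_{ij}$ come from a *random geometric graph* of radius $r$, which we now describe.

Let $X_1,X_2,\dots$ be independent points of $M$ with a continuous density $f>0$. Let $K:[0,\infty)\to[0,\infty)$ be bounded, continuous and positive on $[0,1)$, and zero on $[1,\infty)$. Let $\mathsf d$ be a continuous distance on $M$ whose ratio to the geodesic distance tends to $1$ on the diagonal. Both the geodesic distance and the chordal distance of an isometric embedding are allowed.

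**Definition.** The graph $G_n$ has vertices $1,\dots,n$ and weights $w_{ij}=K(\mathsf d(X_i,X_j)/r)$.

For example, $K=\mathbf 1_{[0,1)}$ gives the usual unweighted graph.

We identify a state with $u=(e^{\imath\theta_i})_i\in(\mathbb S^1)^n$, and call it *synchronized* if all the $u_i$ are equal. A solution *synchronizes* if it converges to such a state. The graph is *globally synchronizing* if almost every solution synchronizes. Up to a change of time, (1) is the gradient flow of

$$E_n(u)=\sum_i e_i(u),\qquad e_i(u)=\frac1{2\sigma n^2r^{d+2}}\sum_jw_{ij}|u_i-u_j|^2,\qquad \sigma=\int_{\mathbb R^d}K(|z|)z_1^2\,dz.$$

A local minimizer of $E_n$ is *spurious* if it is not synchronized. Throughout the paper $r=r(n)$ satisfies

$$r\to0,\qquad \frac{nr^d}{\log n}\to\infty.\tag{H}$$

The second condition is close to optimal, since $G_n$ is disconnected with high probability when $nr^d\le c\log n$ and $c$ is small.

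**Notation.**
- We write $N=nr^d$ and $\varepsilon=r|\log r|$. Balls $B(x,\cdot)$ are geodesic balls.
- For $v=v^1+\imath v^2:M\to\mathbb C$, we set $j(v)=v^1dv^2-v^2dv^1$ and $G_\varepsilon(v)=\frac12|\nabla v|^2+\frac1{4\varepsilon^2}(1-|v|^2)^2$.
- When $M$ is oriented, a *cycle* is an integral $(d-2)$-current $T$ without boundary. Its weighted mass is $\mathbf M(T)=\int f^2\,d\|T\|$.

The study of (1) on random geometric graphs was begun by Abdalla, Bandeira and Invernizzi [1]. They proved global synchronization on spheres whose dimension grows with $n$, and asked what happens in fixed dimension. Fernandez and Zhu [10] treated a fixed small edge probability in every sufficiently large dimension. On the circle, De Vita, Fernández Bonder and Groisman [7] found stable twisted states, which wind along the noncontractible loop. On the torus, Cirelli, Groisman, Huang and Vivas [6] derived the heat equation as a scaling limit.

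The closest work is that of De Vita, Groisman and Huang [8]. They considered uniform sampling on the round $\mathbb S^2$, with $r\to0$ and $nr^4/\log n\to\infty$. They proved that initial data converging uniformly to a $C^{2,\alpha}$ profile synchronize. They conjectured the same behavior on all simply connected closed manifolds. They also expected global synchronization to fail on manifolds that are not simply connected.

Under (H) alone, the graph Laplacian need not converge pointwise, so the approximation by the heat equation used in [8] is not available. We replace it with a blow-up argument at the scale $r$ and a Liouville theorem. This proves the conjecture in the following form.

**Theorem 1.** *Almost surely, the following statements hold.*

1. *Let $\theta_0:M\to\mathbb R$ be continuous and let $\tau<\pi/4$. For large $n$, every solution of (1) with $\max_i|\theta_i(0)-\theta_0(X_i)|\le\tau$ synchronizes.*
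2. *Let $u_0\in C^1(M,\mathbb S^1)$ be not homotopic to a constant. For large $n$, the state $(u_0(X_i))_i$ has a neighborhood from which no solution synchronizes.*

Recall that every continuous map $M\to\mathbb S^1$ has a continuous phase if and only if $b_1(M)=0$. Hence **all smooth profiles synchronize if and only if $b_1(M)=0$**. If $b_1(M)>0$, then $G_n$ is not globally synchronizing.

Our other results concern states with vortices, which can be stable even when $M$ is simply connected.

**Definition.** Let $M$ be oriented and $f$ smooth. A *pinning cycle* is a nonempty, closed, oriented, embedded submanifold $\Sigma$ of codimension two such that:
- $[\Sigma]=0$ in $H_{d-2}(M;\mathbb Z)$;
- $\Sigma$ is critical for $\mathbf M$, and the second variation is positive on all nonzero normal fields.

For $d=2$, this is a finite set of nondegenerate local minima of $f$, with signs adding up to zero.

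**Theorem 2.** *Let $\Sigma$ be a pinning cycle. Almost surely, for large $n$, the graph $G_n$ is not globally synchronizing, and $E_n$ has a spurious local minimizer $u^n$. These minimizers satisfy*

$$\frac1{|\log r|}\sum_ie_i(u^n)\,\delta_{X_i}\ \rightharpoonup\ \pi f^2\,\mathcal H^{d-2}\llcorner\Sigma .$$

For example, on the round $\mathbb S^2$, the theorem applies to the density proportional to $1-\eta x_3^2$, for every $\eta\in(0,1)$. The two vortices lie at the poles.

Pinning cycles can be created by changing the density slightly inside thin tubes. This gives the next result.

**Theorem 3.** *Let $M$ be oriented and let $m\ge1$. Consider the following property: almost surely, for large $n$, the graph $G_n$ is not globally synchronizing and $E_n$ has at least $m$ spurious local minimizers, distinct modulo a common rotation of the phases.*

1. *For every metric, the property holds for a set of densities which is open and dense in the uniform topology.*
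2. *If $d\ge3$, the sampling is uniform and $\mathsf d$ is the geodesic distance, it holds for a set of smooth metrics which is open and dense in the $C^0$ topology.*

We finally return to the second prediction of [8]. Call a metric on a three-manifold *regular* if all its closed geodesics are nondegenerate, and the prime ones are embedded and pairwise disjoint. Generic metrics are regular [3, 19].

**Theorem 4.** *Let $M$ be an oriented three-manifold with infinite fundamental group, a regular metric and uniform sampling. Almost surely, for large $n$, the graph $G_n$ is not globally synchronizing.*

**Remark 1.** We do not decide global synchronization for uniform sampling on the round sphere, which is the question of [1]. When $b_1(M)=0$, we confirm the second prediction of [8] only in the cases covered by Theorems 2–4.

Our construction of vortex states follows the local minimization scheme of Kohn and Sternberg [15]. For Ginzburg–Landau energies, stable vortices were obtained from variable coefficients or from the geometry in [14, 16, 17], and stable states with nontrivial winding in [20]. The vortex limit of nonlocal continuum energies was studied by Solci [21].

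## 2 Main tools

This section collects:
- the local distribution of the sample;
- a comparison of $E_n$ with a Ginzburg–Landau energy;
- matching upper and lower bounds for the cost of a vortex.

### 2.1 Distribution of the sample

Given $x\in M$ and an orthonormal frame at $x$, write $z_j=r^{-1}\exp_x^{-1}(X_j)\in\mathbb R^d$ for the sample points near $x$.

**Lemma 1.** *Almost surely, for every compactly supported Riemann integrable function $\phi$,*

$$\frac1N\sum_j\phi(z_j)=f(x)\int_{\mathbb R^d}\phi+o(1),\tag{2}$$

*uniformly in $x$ and in the frame.*

The proof is in Appendix A. From now on we fix a sample satisfying (2), and all arguments are deterministic.

In the rescaled normal coordinates, $\mathsf d/r$ converges locally uniformly to the Euclidean distance. The only possible discontinuity of $K$ is at $1$. Therefore (2) also applies to sums weighted by $K(\mathsf d(\cdot,X_j)/r)$. Moreover, for large $n$, every ball of radius $r/4$ contains a sample point, so $G_n$ is connected.

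### 2.2 Comparison with a Ginzburg–Landau energy

**Proposition 1.** *For large $n$, there are complex linear maps $I_n:\mathbb C^n\to C^1(M,\mathbb C)$ and numbers $\kappa_n\to0$ such that, for every state $u$, the map $v=I_nu$ has the following properties.*

1. *The value $v(x)$ is a convex combination of the $u_j$ with $X_j\in B(x,r)$.*
2. *We have $|\nabla v(x)|^2\le Cn\max\{e_i(u):X_i\in B(x,r)\}$.*
3. *For every continuous $\zeta\ge0$,*

$$\int_M\zeta f^2G_\varepsilon(v)\le(1+\kappa_n)\sum_ie_i(u)\sup_{B(X_i,r)}\zeta.\tag{3}$$

Proposition 1 is proved in Appendix B.

### 2.3 Upper and lower bounds

In this subsection $M$ is oriented. The *vorticity* of a map $v$ is the current

$$T(v)(\omega)=\frac1{2\pi}\int_Mdj(v)\wedge\omega,$$

where $\omega$ is a smooth $(d-2)$-form and $dj(v)$ is taken in the sense of distributions. For a state $u$ we set $T_n(u)=T(I_nu)$. This current depends continuously on $u$, is invariant under common rotations of the phases, and vanishes on synchronized states. Convergence of currents is always understood against smooth forms.

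**Proposition 2.** *Let $\Sigma$ be a closed, oriented, embedded, null-homologous submanifold of codimension two. There are states $u^{*,n}$ such that*

$$T_n(u^{*,n})\to\Sigma,\qquad E_n(u^{*,n})\le\big(\pi\mathbf M(\Sigma)+o(1)\big)|\log r|.$$

The construction is given in Appendix C. For the lower bound we use the following theorem.

**Theorem A** (Jerrard–Soner [13], Alberti–Baldo–Orlandi [2]). *Let $U\subset\mathbb R^d$ be a ball and let $\int_UG_\varepsilon(v_\varepsilon)\le C|\log\varepsilon|$, with $\varepsilon\to0$. Along a subsequence, $T(v_\varepsilon)$ converges to an integer multiplicity rectifiable current $T$ without boundary in $U$, and*

$$\liminf\frac1{|\log\varepsilon|}\int_UG_\varepsilon(v_\varepsilon)\ge\pi\|T\|(U).$$

**Proposition 3.** *Let $E_n(u^n)\le C|\log r|$. Along a subsequence, $T_n(u^n)$ converges to a cycle $T$, and the measures $|\log r|^{-1}\sum_ie_i(u^n)\delta_{X_i}$ converge to a measure $\mu\ge\pi f^2\|T\|$.*

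*Proof.* Set $v_n=I_nu^n$. Since $|\log\varepsilon|\sim|\log r|$, estimate (3) allows us to apply Theorem A in finitely many charts. This gives the cycle $T$.

After a further extraction, $|\log r|^{-1}f^2G_\varepsilon(v_n)\,d\mathrm{vol}$ converges to a measure $\nu$, and $\nu\le\mu$ by (3). On a small coordinate ball, $f$ is almost constant and the metric is almost Euclidean. Theorem A therefore gives

$$\nu(\overline B)\ge(1-o(1))\,\pi\int_Bf^2\,d\|T\|,$$

where $o(1)$ tends to zero with the radius of $B$. Differentiation of measures yields $\nu\ge\pi f^2\|T\|$. ∎

## 3 A model problem: monotone coupling

Fix $\beta\in(0,\pi/2)$. Let $s$ be the odd $C^1$ function which equals $\sin$ on $[-\beta,\beta]$ and is affine on each side of this interval. Then $\cos\beta\le s'\le1$. We study the system

$$\dot\theta_i=\frac1N\sum_jw_{ij}\,s(\theta_j-\theta_i),\qquad\theta_i\in\mathbb R.\tag{4}$$

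The difference of two solutions solves a linear system with nonnegative couplings. By the maximum principle, **the flow of (4) does not increase distances in the supremum norm**.

The mean $\bar\theta$ of the phases is conserved, and

$$\frac d{dt}\sum_i(\theta_i-\bar\theta)^2\le-\frac{\cos\beta}N\sum_{i,j}w_{ij}(\theta_i-\theta_j)^2.$$

Since $G_n$ is connected, **every solution of (4) converges to a constant**.

It remains to show that (4) and (1) agree along the solutions of interest. We do this in two steps:
- we prove a Liouville theorem for the limiting equation at the scale $r$;
- we deduce that neighboring phases stay close for all times.

### 3.1 A Liouville theorem

**Lemma 2.** *Let $a>0$, and let $\Theta$ be a bounded, uniformly continuous solution of*

$$\partial_t\Theta(t,z)=a\int_{\mathbb R^d}K(|y|)\,s\big(\Theta(t,z+y)-\Theta(t,z)\big)\,dy\tag{5}$$

*on $\mathbb R\times\mathbb R^d$. Then $\Theta$ is constant.*

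*Proof.* We use the sliding method [4]. Fix $h\in\mathbb R^d$ and set

$$D(t,z)=\Theta(t,z+h)-\Theta(t,z),\qquad m=\sup D.$$

Suppose that $m>0$. Translate $\Theta$ along a maximizing sequence and pass to a locally uniform limit. We may thus assume that $D\le m=D(0,0)$. Then

$$0=\partial_tD(0,0)=a\int K(|y|)\Big[s\big(\Theta(0,y+h)-\Theta(0,h)\big)-s\big(\Theta(0,y)-\Theta(0,0)\big)\Big]dy.$$

The two arguments of $s$ differ by $D(0,y)-m\le0$. Since $s$ is strictly increasing, $D(0,y)=m$ for $|y|<1$. Repeating the argument at these points gives $D(0,\cdot)\equiv m$. Hence $\Theta(0,kh)-\Theta(0,0)=km$ for all $k\in\mathbb N$, which contradicts boundedness.

Thus $D\le0$ for every $h$. It follows that $\Theta$ does not depend on $z$, and then, by (5), it does not depend on $t$. ∎

### 3.2 Uniform closeness of neighboring phases

**Proposition 4.** *Let $\theta_0:M\to\mathbb R$ be continuous. The solution of (4) with $\theta_i(0)=\theta_0(X_i)$ satisfies*

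$$\sup_{t\ge0}\ \max_{w_{ij}>0}|\theta_i(t)-\theta_j(t)|\to0\quad\text{as }n\to\infty.$$

*Proof.* **Step 1: extension to $M$.** Let $A=\max|\theta_0|$, so that $|\theta_i(t)|\le A$. Set $K_j(x)=K(\mathsf d(x,X_j)/r)$, and define $\theta(t,x)$ by

$$\partial_t\theta(t,x)=\frac1N\sum_jK_j(x)\,s\big(\theta_j(t)-\theta(t,x)\big),\qquad\theta(0,x)=\theta_0(x).\tag{6}$$

By uniqueness, $\theta(t,X_i)=\theta_i(t)$. We also have $|\theta|\le A$, and $|\partial_t\theta|\le C$ by (2).

**Step 2: equicontinuity at the scale $r$.** For $x,x'\in M$, the difference $D=\theta(t,x)-\theta(t,x')$ satisfies $\dot D=-b(t)D+R(t)$, where

$$b(t)\ge\frac{\cos\beta}N\sum_jK_j(x)\ge c>0,\qquad|R(t)|\le\frac{2A}N\sum_j|K_j(x)-K_j(x')|.$$

Hence $|D(t)|\le|D(0)|+c^{-1}\sup|R|$. By (2), for every $\delta>0$,

$$\limsup_n\ \sup_{t\ge0}\ \sup_{x'\in B(x,\delta r)}|\theta(t,x)-\theta(t,x')|\le C\sup_{|h|\le\delta}\big\|K(|\cdot+h|)-K(|\cdot|)\big\|_{L^1(\mathbb R^d)}.\tag{7}$$

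The right side tends to zero with $\delta$.

**Step 3: blow-up.** Suppose that the conclusion fails. Along a subsequence, there are times $t_n$, points $x_n\to x_\infty$ and points $x_n'\in B(x_n,2r)$ such that

$$|\theta(t_n,x_n)-\theta(t_n,x_n')|\ge c_0>0.\tag{8}$$

Assume first that $t_n\to\infty$, and set $\Theta_n(t,z)=\theta(t_n+t,\exp_{x_n}(rz))$. By Step 1 and (7), a subsequence converges locally uniformly to a bounded, uniformly continuous function $\Theta$ on $\mathbb R\times\mathbb R^d$. Integrate (6) in time and use (2). We find that $\Theta$ solves (5) with $a=f(x_\infty)$. By Lemma 2, $\Theta$ is constant, which contradicts (8).

If $t_n$ is bounded, use $\Theta_n(t,z)=\theta(t,\exp_{x_n}(rz))$ instead. The limit solves (5) for $t\ge0$, with the constant initial value $\theta_0(x_\infty)$. Equation (5) is a Lipschitz differential equation in $L^\infty(\mathbb R^d)$, so the limit is constant. This again contradicts (8). ∎

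## 4 Energy barriers around a vortex

In this section $M$ is oriented. We measure vorticity with seminorms of the form

$$p(T)=\max_{1\le l\le k}|T(\omega_l)|,$$

where $\omega_1,\dots,\omega_k$ are smooth $(d-2)$-forms. We say that $p$ is a *barrier* for $\Sigma$ if

$$p(\Sigma)>1\qquad\text{and}\qquad\inf\{\mathbf M(T):T\text{ is a cycle},\ p(T-\Sigma)=1\}>\mathbf M(\Sigma).\tag{9}$$

The seminorm does not involve $f$ or $g$. Small uniform changes of $f$ and $g$ multiply all weighted masses by factors uniformly close to $1$. Therefore **condition (9) is stable under such changes**.

### 4.1 Pinning cycles have barriers

We use the following quantitative form of a theorem of White.

**Theorem B** (Inauen–Marchese [12]). *Let $\Sigma$ be a closed, oriented, embedded, strictly stable minimal submanifold of a closed Riemannian manifold. There is $c>0$ such that*

$$\mathrm{Mass}(T)\ge\mathrm{Mass}(\Sigma)+c\,\mathbb F(T-\Sigma)^2$$

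*for every integral current $T$ which is homologous to $\Sigma$ and sufficiently close to it in the flat norm $\mathbb F$.*

**Lemma 3.** *Let $\Sigma$ be a pinning cycle. There is a seminorm $p$ such that, for all cycles $T$,*

$$p(T-\Sigma)\le1\ \text{ and }\ \mathbf M(T)\le\mathbf M(\Sigma)\quad\Longrightarrow\quad T=\Sigma.\tag{10}$$

*Every seminorm satisfying (10) is a barrier for $\Sigma$.*

*Proof.* Choose a sequence $(\omega_l)$ which is dense for the uniform norm, and let $p_k(T)=k\max_{l\le k}|T(\omega_l)|$. If no $p_k$ satisfies (10), there are cycles $T_k\ne\Sigma$ with $T_k\to\Sigma$ and $\mathbf M(T_k)\le\mathbf M(\Sigma)$.

Let $d\ge3$. Then $\mathbf M$ is the mass for the metric $f^{4/(d-2)}g$. By the Federer–Fleming compactness theorem and the isoperimetric inequality [9], $T_k\to\Sigma$ in the flat norm, and $T_k$ is homologous to $\Sigma$ for large $k$. This contradicts Theorem B.

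Let $d=2$. For large $k$, the current $T_k$ has an atom near each point $a$ of $\Sigma$. This atom contributes at least $f(a)^2$ to $\mathbf M(T_k)$, with equality only if it lies at $a$ and has multiplicity $\pm1$. Thus $T_k$ has the same atoms as $\Sigma$, and convergence fixes their signs. This is again a contradiction.

Now assume (10). Applying it to $T=0$ gives $p(\Sigma)>1$. The infimum in (9), if finite, is attained, by compactness and lower semicontinuity of the mass. It exceeds $\mathbf M(\Sigma)$ by (10). ∎

### 4.2 Barriers trap the dynamics

**Proposition 5.** *Let $f$ be continuous, let $\Sigma$ be as in Proposition 2, and let $p$ be a barrier for $\Sigma$. For large $n$, the set*

$$W_n=\big\{u:\ p(T_n(u)-\Sigma)<1,\ \ E_n(u)<E_n(u^{*,n})+1\big\}$$

*is open and contains a spurious local minimizer. No solution starting in $W_n$ synchronizes.*

*Proof.* The set is open by continuity, and it contains $u^{*,n}$ for large $n$. We claim that, for large $n$,

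$$p(T_n(u)-\Sigma)=1\quad\Longrightarrow\quad E_n(u)>E_n(u^{*,n})+1.\tag{11}$$

Otherwise, Propositions 2 and 3 produce a cycle $T$ with $p(T-\Sigma)=1$ and $\mathbf M(T)\le\mathbf M(\Sigma)$. This contradicts (9).

Minimize $E_n$ on the compact set $Z_n=\{u:p(T_n(u)-\Sigma)\le1\}$. By (11), a minimizer lies in $W_n$, so it is a local minimizer of $E_n$.

The energy is nonincreasing along solutions. By (11), a solution starting in $W_n$ stays in $W_n\subset Z_n$. Finally, $Z_n$ is closed and contains no synchronized state, because $p(\Sigma)>1$. ∎

## 5 Proofs of Theorems 1–4

### 5.1 Continuous profiles: proof of Theorem 1

*Proof of 1.* Choose $\beta\in(2\tau,\pi/2)$. Let $\theta$ be the solution of (4) in Proposition 4. Let $\vartheta$ be any solution of (4) with $\max_i|\vartheta_i(0)-\theta_0(X_i)|\le\tau$. Then $|\vartheta_i(t)-\theta_i(t)|\le\tau$ for all $i$ and $t$. Consequently, for large $n$,

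$$|\vartheta_i(t)-\vartheta_j(t)|\le2\tau+o(1)\le\beta\qquad\text{whenever }w_{ij}>0,\ t\ge0.$$

Thus $\vartheta$ also solves (1). Being a solution of (4), it converges to a constant.

*Proof of 2.* Let $P$ be the $L^2$ projection onto harmonic $1$-forms. Let $\Lambda$ be the lattice of harmonic forms with periods in $2\pi\mathbb Z$.

If $v\in H^1(M,\mathbb S^1)$, then $j(v)$ is closed, so $j(v)=Pj(v)+d\varphi$ with $\varphi\in H^1$. The map $w=ve^{-\imath\varphi}$ satisfies $dw=\imath w\,Pj(v)$, and is therefore smooth. It follows that $Pj(v)\in\Lambda$. If $Pj(v)=0$, then $w$ is constant. In particular, $\alpha:=Pj(u_0)\ne0$.

Let $u^0=(u_0(X_i))_i$. Since $u_0$ is Lipschitz, $E_n(u^0)\le C_0$. By Proposition 1, $I_nu^0\to u_0$ uniformly and weakly in $H^1$. Hence $Pj(I_nu^0)\to\alpha$.

Next consider any sequence of states with $E_n(u^n)\le C_0+1$. By (3), a subsequence of $I_nu^n$ converges weakly in $H^1$ and strongly in $L^2$ to an $\mathbb S^1$-valued map. We conclude that

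$$\sup\big\{\mathrm{dist}\big(Pj(I_nu),\Lambda\big):E_n(u)\le C_0+1\big\}\to0.\tag{12}$$

Let $\ell$ be the least distance between two points of $\Lambda$. For large $n$, the open set

$$\{u:\ E_n(u)<C_0+1,\ \ \|Pj(I_nu)-\alpha\|_{L^2}<\ell/3\}$$

contains $u^0$. By (12) and the decrease of the energy, solutions cannot leave it. Its closure contains no synchronized state, since $j(I_nu)=0$ for such a state. ∎

### 5.2 Location of the vortices: proof of Theorem 2

Take $p$ from Lemma 3, and let $u^n\in W_n$ be given by Proposition 5. Since $W_n$ is open and nonempty, $G_n$ is not globally synchronizing.

Let $T$ and $\mu$ be subsequential limits as in Proposition 3. Then $p(T-\Sigma)\le1$ and, by Proposition 2,

$$\pi\mathbf M(T)\le\mu(M)\le\pi\mathbf M(\Sigma).$$

By (10), $T=\Sigma$. Hence $\mu\ge\pi f^2\mathcal H^{d-2}\llcorner\Sigma$, and the two measures have the same total mass. They are therefore equal, and the whole sequence converges. ∎

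### 5.3 Creating pinning cycles: proof of Theorem 3

Fix a smooth density $f_0$. Choose $m$ disjoint embedded $(d-1)$-discs, and let $\Sigma_1,\dots,\Sigma_m$ be their boundaries. For a vector $\nu$ normal to their union at $y$, set

$$\phi(\exp_y\nu)=\chi(|\nu|/\delta)\big(\langle\xi(y),\nu\rangle+\lambda|\nu|^2\big),\qquad\xi=H-\nabla^\perp\log f_0^2.$$

Here $H$ is the mean curvature vector, taken to be zero if $d=2$. The cutoff $\chi$ equals $1$ near $0$ and vanishes beyond $1$. We extend $\phi$ by zero outside the tubes of radius $\delta$.

The choice of $\xi$ makes each $\Sigma_l$ critical for the weight $f_0^2e^\phi$. Its second variation is

$$\int_{\Sigma_l}f_0^2\big(|\nabla^\perp V|^2+2\lambda|V|^2+B(V,V)\big),$$

where $B$ is a bounded bilinear form independent of $\lambda$ and $\delta$. Fix $\lambda$ so large that this expression is positive for $V\ne0$. Then $\|\phi\|_\infty\le C\delta$.

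Thus the $\Sigma_l$ are pinning cycles for the density $f=c\,f_0e^{\phi/2}$, where $c$ normalizes the mass. This density tends uniformly to $f_0$ as $\delta\to0$.

Property (10) persists when $p$ is increased. We can therefore choose one seminorm $p$ which is a barrier for every $\Sigma_l$ and satisfies $p(\Sigma_l-\Sigma_{l'})>2$ for $l\ne l'$. It remains a barrier for all densities in a uniform neighborhood of $f$.

For each of these densities, Proposition 5 gives $m$ disjoint, rotation-invariant sets $W_n$. Each contains a spurious local minimizer, and no solution starting in them synchronizes. Since smooth densities are dense, assertion 1 follows.

For assertion 2, take $f_0$ constant and replace $g$ with $e^{2\phi/(d-2)}g$. In this metric, the $(d-2)$-dimensional volume carries the weight $e^\phi$. The same argument applies, using the stability of (9) under changes of the metric. ∎

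### 5.4 Three-manifolds: proof of Theorem 4

By Theorem 1, we may assume that $b_1(M)=0$, so that $H_1(M;\mathbb Z)$ is finite. By Theorem 2, it suffices to find a pinning cycle.

Every nontrivial free homotopy class contains a shortest loop. It has the form $\gamma^k$, with $\gamma$ a prime closed geodesic. A negative direction for the second variation of $\gamma$ would give one for $\gamma^k$. Since the metric is regular, $\gamma$ is therefore strictly stable.

Let $\mathcal S$ be the set of unoriented prime geodesics obtained in this way. They are embedded and pairwise disjoint. It is enough to find distinct elements of $\mathcal S$ which, suitably oriented, have homology classes adding up to zero.

By the prime decomposition and the sphere theorem, $\pi_1(M)$ is torsion-free or is a nontrivial free product.

**Case I: $\pi_1(M)$ is torsion-free.** We use a theorem of von Puttkamer and Wu [18]. It states that a three-manifold group is virtually cyclic if all its virtually cyclic subgroups are conjugate into finitely many virtually cyclic subgroups.

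In a torsion-free group, virtually cyclic subgroups are cyclic. If $\mathcal S$ were finite, the theorem would thus give $\pi_1(M)\cong\mathbb Z$, contrary to $b_1(M)=0$. Hence $\mathcal S$ is infinite. Two of its elements $\gamma\ne\gamma'$ are then homologous, and we take $\Sigma=\gamma-\gamma'$.

**Case II: $\pi_1(M)=A*B$, with $A$ and $B$ nontrivial.** Suppose that one factor, say $A$, contains an element $a$ with $a^2\ne1$. Take $b\in B\setminus\{1\}$. The cyclically reduced word $aba^{-1}b^{-1}$ is not a proper power. Its shortest loop is therefore prime and null-homologous, and we take it as $\Sigma$.

Otherwise, all nontrivial elements of both factors have order two. Take nontrivial $a\in A$ and $b\in B$. The classes of $a$, $b$ and $ab$ have prime shortest loops. For $ab$, this holds because it is not a proper power. For $a$ and $b$, it holds because every root of an element of order two is then that element itself. The three loops are distinct, and we take $\Sigma=\gamma_a+\gamma_b-\gamma_{ab}$. ∎

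## A Proof of Lemma 1

Let $\phi$ be Lipschitz and compactly supported. The expectation of the left side of (2) is $f(x)\int\phi+o(1)$, uniformly in $x$ and in the frame. By Bernstein's inequality, a deviation larger than $\eta$ from the expectation has probability at most $2e^{-c\eta^2N}$.

Take a net of mesh $r^2$ in the orthonormal frame bundle. It has at most $n^C$ elements. By (H), a union bound and the Borel–Cantelli lemma, (2) holds almost surely on the net.

Applying this to a bump function shows that balls of radius $O(r)$ contain $O(N)$ sample points. Replacing a frame with the nearest element of the net changes each $\phi(z_j)$ by $O(r)$. Thus (2) holds for all frames.

Finally, there is a countable family of Lipschitz functions such that every compactly supported Riemann integrable function lies between two members with arbitrarily close integrals. This completes the proof. ∎

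## B Proof of Proposition 1

The interpolation kernel below is the one used for spectral approximation in [5, 11].

Fix $\kappa\in(0,1)$. Multiply $K$ by a continuous cutoff supported in $[0,1)$ and by a constant slightly smaller than $1$. This gives a continuous $k\ge0$ and a number $\delta\in(0,1)$ such that $\operatorname{supp}k\subset[0,1-3\delta]$ and

$$k(t)\le K(t')\ \text{ if }|t-t'|\le2\delta,\qquad\sigma_k:=\int k(|z|)z_1^2\,dz\ge\frac\sigma{1+\kappa}.$$

Set $\psi(t)=\int_t^\infty k(t')\,t'\,dt'$. An integration by parts gives $\int\psi(|z|)\,dz=\sigma_k$. With the notation of Section 2.1, write $k_j=k(|z_j|)$ and $\psi_j=\psi(|z_j|)$, and define

$$v(x)=\frac1S\sum_j\psi_ju_j,\qquad S=\sum_j\psi_j.$$

Property 1 is immediate. By (2), uniformly in $x$,

$$S=Nf(x)(\sigma_k+o(1)),\qquad\sum_jk_jz_j=o(N),\qquad\sum_jk_j\,z_j\otimes z_j=Nf(x)\big(\sigma_k\mathrm{Id}+o(1)\big).\tag{13}$$

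Let $X_i\in B(x,\delta r)$. For large $n$ we have $k_j\le w_{ij}$. We also have $\psi_j\le C_\kappa w_{ij}$, because $K$ is bounded below on $[0,1-\delta]$. Since $|u_j|=1$,

$$1-|v|^2+|v-u_i|^2=\frac1S\sum_j\psi_j|u_j-u_i|^2\le C_\kappa r^2ne_i.\tag{14}$$

Next, $\nabla_x\psi_j=k_jz_j/r$, so

$$\nabla v=\frac1{rS}\sum_jk_jz_j(u_j-u_i)+\frac{u_i-v}{rS}\sum_jk_jz_j.$$

By (13) and (14), the square of the last term is $o(1)\,ne_i$. For the first term, the Cauchy–Schwarz inequality gives

$$\Big|\sum_jk_jz_j(u_j-u_i)\Big|^2\le\Big\|\sum_jk_j\,z_j\otimes z_j\Big\|_{\rm op}\sum_jw_{ij}|u_j-u_i|^2.$$

It follows that

$$f(x)|\nabla v|^2\le(1+o(1))\frac\sigma{\sigma_k}\,2ne_i.$$

Since $r/\varepsilon\to0$, estimate (14) also shows that the potential term in $G_\varepsilon(v)$ is $o(1)\,ne_i$. Thus, for large $n$ and all states $u$,

$$f(x)\,G_\varepsilon(v)(x)\le(1+2\kappa)\,ne_i\qquad\text{whenever }X_i\in B(x,\delta r).\tag{15}$$

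This gives property 2, with a constant independent of $\kappa$.

Let $V$ be the volume of a Euclidean ball of radius $\delta r$. The ball $B(x,\delta r)$ contains $(1+o(1))nf(x)V$ sample points. Averaging (15) over them gives

$$f(x)^2G_\varepsilon(v)(x)\le\frac{(1+2\kappa)(1+o(1))}V\sum_{X_i\in B(x,\delta r)}e_i.$$

Multiply by $\zeta$ and integrate over $M$. We obtain (3) with $3\kappa$ in place of $\kappa_n$, for all large $n$. It remains to let $\kappa$ tend to zero sufficiently slowly with $n$. ∎

## C Proof of Proposition 2

**Step 1: a map with vorticity $\Sigma$.** Pull back the oriented normal bundle of $\Sigma$ to a tubular neighborhood. Glue it to the trivial line bundle outside, using the normalized tautological section. The first Chern class of the resulting Hermitian line bundle is Poincaré dual to $[\Sigma]=0$, so the bundle has a unit section.

Dividing the normalized tautological section by this unit section gives a smooth map $u_*:M\setminus\Sigma\to\mathbb S^1$. Locally near $\Sigma$, its phase is the normal polar angle plus a smooth function. Let $\rho=\mathrm{dist}(\cdot,\Sigma)$. After conjugating $u_*$ if necessary, we have

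$$T(u_*)=\Sigma,\qquad|\nabla u_*|\le\rho^{-1}+C,\qquad|\nabla^2u_*|\le C\rho^{-2}.$$

Set $u_*=1$ on $\Sigma$, and define $u^{*,n}_i=u_*(X_i)$ and $\rho_r=\max(\rho,r)$.

**Step 2: the energy.** Suppose that $\rho(X_i)\ge4r$, and use rescaled normal coordinates at $X_i$. For every neighbor $j$ of $i$, Taylor's formula gives

$$|u_*(X_j)-u_*(X_i)|^2\le r^2|du_*(X_i)z_j|^2+Cr^3\rho(X_i)^{-3}.$$

By (2), $N^{-1}\sum_jw_{ij}\,z_j\otimes z_j=\sigma f(X_i)\mathrm{Id}+o(1)$. If instead $\rho(X_i)<4r$, we use the bound $ne_i\le Cr^{-2}$.

In both cases, for every $x\in B(X_i,r)$,

$$ne_i(u^{*,n})\le F(x):=\frac{1+o(1)}2\,\frac{f(x)}{\rho_r(x)^2}+\frac C{\rho_r(x)}+\frac{Cr}{\rho_r(x)^3}.\tag{16}$$

Average (16) over $x\in B(X_i,r)$, sum over $i$, and use (2) to count the sample points in each ball. This yields

$$E_n(u^{*,n})\le(1+o(1))\int_MfF.$$

In tubular coordinates,

$$\int_Mf^2\rho_r^{-2}=\big(2\pi\mathbf M(\Sigma)+o(1)\big)|\log r|,\qquad\int_M\big(\rho_r^{-1}+r\rho_r^{-3}\big)\le C.$$

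The upper bound follows.

**Step 3: the vorticity.** Let $v_n=I_nu^{*,n}$. By Proposition 1 and (16), we have $|v_n|\le1$ and $|\nabla v_n|\le C/\rho$, and $v_n\to u_*$ pointwise off $\Sigma$. Hence $v_n\to u_*$ strongly in $L^3$, and $\nabla v_n\rightharpoonup\nabla u_*$ weakly in $L^{3/2}$. Therefore $j(v_n)\to j(u_*)$ in the sense of distributions, and $T_n(u^{*,n})\to\Sigma$. ∎
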